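# Classification of excited state quantum phase transitions by the entropy of the work distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

The entropy of the quantum work distribution has been proposed, on numerical grounds, as a witness of excited state quantum phase transitions (ESQPTs). We prove a large-$N$ formula for this entropy in integrable $N$-boson models with any number of degrees of freedom. It involves only the volumes of the classical tori near the initial state, and it remains valid on singular tori. For one degree of freedom it covers every polynomial Hamiltonian, however degenerate its stationary points, and the growth rate of the entropy classifies the transitions. The anharmonic Lipkin-Meshkov-Glick model contains a transition at which the entropy grows as $\frac58\ln N$ and its peak is displaced by an amount of order $N^{-1/2}$, with explicit constants. For two degrees of freedom we treat an ESQPT at which the first derivative of the level density jumps. Here reaching the critical energy does not by itself produce a peak, but an initial state on the singular torus does.

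## I. Introduction

Excited state quantum phase transitions (ESQPTs) are singularities in the spectra of collective many-body systems, caused by stationary points of the classical Hamiltonian [1,2]. With $f$ degrees of freedom, a nondegenerate stationary point gives a jump or a logarithmic divergence in the $(f-1)$th derivative of the level density. Degenerate points give stronger singularities, which have been analyzed case by case [3].

The entropy $S_W$ of the work distribution [4] offers a nonequilibrium probe of these transitions. Mzaouali et al. [5] found numerically that it peaks at the ESQPT of the Lipkin-Meshkov-Glick (LMG) model. Zhang, Qian, Niu and Wang [6] studied the two ESQPTs of the anharmonic LMG model [7]. They fitted the peak height to $\nu\ln N$ with $\nu\approx0.57$, and its distance from the critical quench to $N^{-\mu}$ with $\mu$ between $0.90$ and $0.95$. They left two questions open. Can the scaling of $S_W$ classify ESQPTs? Does the peak survive when only the first derivative of the level density is singular?

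The closest analytical work concerns wave packets on regular tori, whose energy components have a Gaussian envelope [8,9]. The corresponding eigenfunctions are well understood [10,11]. Singular fibres have been treated through normal forms at nondegenerate saddles and focus-focus points [12–15]. Those methods do not apply to an arbitrary stationary point.

In this work we answer the first question for all polynomial models with $f=1$, and the second for an integrable model with $f=2$. Both answers follow from one formula, proved for every $f$. Its proof uses no normal form. It starts from the familiar identity $\langle[H,A]\rangle=0$ for eigenstates, and combines it with a heat-kernel argument on tori whose periods may grow as a power of $N$.

Section II recalls the entropy. Section III describes the models and their classical limit. Section IV states the formula, applies it and proves it. Section V concludes.

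## II. Entropy of the work distribution

The system starts in an eigenstate $\Psi$ of $H_{\rm i}$ and is suddenly quenched to $H_{\rm f}$. In the two point measurement scheme the distinct values of the work have probabilities $p_k=\|P_k\Psi\|^2$, where $P_k$ are the spectral projectors of $H_{\rm f}$. The entropy is [4]

$$S_W=-\sum_kp_k\ln p_k. \tag{1}$$

The dimension $D$ of the Hilbert space will be polynomial in $N$, which has two consequences. By concavity, terms of total weight $\delta$ contribute at most $\delta\ln(D/\delta)$ to Eq. (1). By the Fannes inequality [16], changing $\Psi$ by $O(N^{-c})$ changes $S_W$ by $O(N^{-c}\ln N)$.

## III. Model

We consider $N$ bosons in modes $b_0,\dots,b_f$, so that $D=\binom{N+f}{f}$. The case $f=1$ is a spin $N/2$. A *collective operator* is a Hermitian polynomial of fixed degree $d$ in the generators $b_j^\dagger b_l/N$, whose coefficients are constants plus $O(1/N)$.

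The final system is integrable. There are $f$ commuting collective operators $\hat F=(\hat F_1,\dots,\hat F_f)$, and $H_{\rm f}$ is a function of them that separates their joint eigenvalues. For $f=1$ we simply take $H_{\rm f}=N\hat F$. We also allow a finite group $G$ of mode transformations commuting with $\hat F$, such as parity. It may be trivial.

### Classical limit of the model

The phase space is $M=\mathbb{CP}^f$. A point $x$ labels the coherent state $|x\rangle=x^{\otimes N}$. Replacing $b_j^\dagger b_l/N$ by $\bar x_jx_l$ gives the classical map $F:M\to\mathbb R^f$.

Given $y\in M$, choose the modes so that $y=(1,0,\dots,0)$, and write $x=(\sqrt{1-|\zeta|^2},\zeta)$ with $\zeta=(q+ip)/\sqrt2$. These coordinates are canonical, and the metric at $y$ is $dq^2+dp^2$. The Holstein-Primakoff map identifies the Hilbert space with the part $\hat n\le N$ of the Fock space of $f$ oscillators $(\hat q,\hat p)$. Extend $\hat F$ by zero to the rest. Expanding $\sqrt{1-\hat n/N}$ gives

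$$\hat F=F(y)+N^{-1/2}\,dF(y)(\hat q,\hat p)+R,\qquad \|(\hat n+1)^kR\varphi\|\le \frac{C_k}{N}\|(\hat n+1)^{k+1}\varphi\|, \tag{2}$$

where $R$ changes $\hat n$ by at most $d$.

**Initial state.** Let $z$ be a point at which $dF$ has rank $f$ and which no nontrivial element of $G$ fixes. Let $\psi$ be a centered, possibly squeezed, Gaussian state in the Fock space at $z$, truncated to $\hat n\le N$. We assume that for some $c>0$

$$\Psi=|G|^{-1/2}\sum_{U\in G}U\psi+O(N^{-c}). \tag{3}$$

We denote by $\Sigma>0$ the covariance matrix of $dF(z)(\hat q,\hat p)$ in $\psi$.

Equation (3) is the harmonic approximation [17]. It holds for the lowest or highest invariant state of a $G$-invariant collective Hamiltonian whose classical extremum is nondegenerate and attained only on $Gz$. Indeed, the Chebyshev bound in Step 1 of Sec. IV E confines that state to $\hat n\le N^{o(1)}$ around the extrema. There $H_{\rm i}$ is a gapped oscillator up to $N^{-1/2+o(1)}$, locally uniformly in its parameters.

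**Tori.** Let $\Delta$ be the set of critical values of $F$. For $E\notin\Delta$ close to $F(z)$, let $\Lambda_E$ be the component of $F^{-1}(E)$ passing near $z$. The times of the $f$ commuting Hamiltonian flows identify it with a torus $\mathbb R^f/\Gamma$ of volume $|\Lambda_E|$. If it has $n_E$ distinct images under $G$, we define

$$\mathcal V(E)=n_E|\Lambda_E|/|G|. \tag{4}$$

For $f=1$ and trivial $G$, this is the period of the orbit. Let $\mathcal N$ be the largest number of $G$-inequivalent tori in a regular fibre near $F(z)$. It is finite because $F$ is polynomial.

Let $\sigma(x)$ be the smallest singular value of $dF(x)$. We need one hypothesis.

**(H)** For some $\theta\in(0,1)$, and for $F(x)$ and $E\notin\Delta$ in a neighborhood of $F(z)$,

$$\sigma(x)\ge c\,\mathrm{dist}(F(x),\Delta)^\theta,\qquad |\nabla\ln\mathcal V(E)|\le C/\mathrm{dist}(E,\Delta).$$

It is trivially true if $F(z)\notin\Delta$.

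**Lemma 1.** (i) If the first inequality holds with $\theta=1/2$, so does the second.

(ii) If $f=1$, then (H) always holds. Moreover, with $h=F$ and $E_c=h(z)$,

$$\mathcal V(E_c+\epsilon)\sim c_\pm|\epsilon|^{-\beta_\pm}\big|\ln|\epsilon|\big|^{k_\pm}\qquad(\epsilon\to0^\pm), \tag{5}$$

where $c_\pm>0$, $\beta_\pm\in[0,1)$ is rational, and $k_\pm\in\{0,1\}$. On either side, $\beta_\pm=k_\pm=0$ if and only if the orbit of $z$ is periodic.

*Proof.* (i) Let $Y_j$ be the vector field of least norm with $dF(Y_j)=e_j$. Then $|\mathrm{div}\,Y_j|\le C\sigma^{-2}$ and $\partial_j|\Lambda_E|=\int_{\Lambda_E}\mathrm{div}\,Y_j\,dt$.

(ii) The first inequality is the Łojasiewicz gradient inequality for analytic functions [18]. Next, resolve the singularities of the curve $h=E_c$. In local coordinates $h-E_c=\pm y_1^{a_1}y_2^{a_2}$, and the area density is $|y_1^{i_1}y_2^{i_2}|$ times a positive function.

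On each side, the orbits $\Lambda_E$ sweep out a component of $\{0<\pm(h-E_c)<\epsilon_0\}$, which is locally a union of quadrants. The period is thus a finite sum of integrals

$$\int_{y_1,y_2>0}\delta(y_1^{a_1}y_2^{a_2}-|\epsilon|)\,y_1^{i_1}y_2^{i_2}\,\varphi\,dy_1dy_2,\qquad\varphi\ge0.$$

Such integrals have termwise differentiable expansions in rational powers of $|\epsilon|$, with at most one logarithm [19]. The leading power of the sum is $|\epsilon|^{\lambda-1}$, where $\lambda$ is the least ratio $(i_j+1)/a_j$ that occurs. A logarithm appears if both ratios attain this value at a corner. The chart at $z$ has ratio $1$, so $0<\lambda\le1$. This gives Eq. (5) and the second inequality.

Finally, by continuity of the flow, the nearby periods stay bounded along a sequence exactly when the orbit of $z$ closes. ∎

## IV. Results

### A. The entropy formula

**Theorem 1.** Assume Eq. (3) and (H), and put

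$$\mathcal S_N=\frac f2\ln N+\frac12\ln\det\frac{e\Sigma}{2\pi}+\Big\langle\ln\mathcal V\big(F(z)+N^{-1/2}\xi\big)\Big\rangle. \tag{6}$$

The average is over a centered Gaussian $\xi$ of covariance $\Sigma$, cut off at $|\xi|=\ln N$. Then

$$\mathcal S_N-o(1)\le S_W\le\mathcal S_N+\ln\mathcal N+o(1). \tag{7}$$

In particular, $S_W=\mathcal S_N+o(1)$ if $\mathcal N=1$. For fixed $H_{\rm f}$, the errors are uniform over compact families of initial packets satisfying the assumptions.

The point $z$ may lie on a singular fibre. The term $\ln\mathcal N$ allows for resonant tunneling between inequivalent tori. We prove the theorem in Sec. IV E.

### B. Classification for one degree of freedom

**Theorem 2.** Let $f=1$, let $h$ be any polynomial Hamiltonian, and let $E_c=h(z)$.

(a) The entropy satisfies

$$S_W=\nu\ln N+\frac{k_++k_-}{2}\ln\ln N+O(1),\qquad \nu=\frac12+\frac{\beta_++\beta_-}{4}. \tag{8}$$

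Thus $S_W-\frac12\ln N$ diverges if and only if the orbit of $z$ is not periodic.

(b) Suppose that $\beta_\pm=\beta>0$, $k_\pm=k$ and $\mathcal N=1$. Keep $H_{\rm f}$ fixed, and move the initial packet smoothly so that its center $z'$ runs along a short arc crossing the separatrix transversally at $z$. Put $\eta=\sqrt{N/\Sigma}\,[h(z')-E_c]$. Uniformly for bounded $\eta$,

$$S_W=\frac{1+\beta}2\ln N+k\ln\frac{\ln N}2+\frac12\ln\frac{e\,c_-^2\Sigma^{1-\beta}}{2\pi}+\Phi(\eta)+o(1), \tag{9}$$

$$\Phi(\eta)=\ln\frac{c_+}{c_-}\,\Pr(\eta+Z>0)-\beta\langle\ln|\eta+Z|\rangle,$$

where $Z$ is a standard normal variable. At any maximum of $S_W$ over the arc, $\eta$ tends to the unique solution $\eta_*$ of

$$\int_0^{\eta_*}e^{t^2/2}dt=\frac{\ln(c_+/c_-)}{\beta\sqrt{2\pi}}. \tag{10}$$

Hence the shift exponent is $\mu=1/2$ whenever $c_+\ne c_-$.

*Proof.* Insert Eq. (5) into Eq. (6). In (a), each sign of $\epsilon$ has probability $1/2$. In (b), $\epsilon=\sqrt{\Sigma/N}\,(\eta+Z)$ up to a factor $1+o(1)$, which gives Eq. (9).

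On the whole arc, Eqs. (5) and (6) give

$$S_W\le\tfrac{1+\beta}2\ln N+k\ln\ln N-\beta\ln(1+|\eta|)+O(1),$$

so $\eta$ is bounded at a maximum. The derivative of $\langle\ln|\eta+Z|\rangle$ is the Dawson-type function $e^{-\eta^2/2}\int_0^\eta e^{t^2/2}dt$. Therefore

$$\Phi'(\eta)=e^{-\eta^2/2}\Big[\frac{\ln(c_+/c_-)}{\sqrt{2\pi}}-\beta\int_0^\eta e^{t^2/2}dt\Big],$$

which changes sign once. Uniform convergence now gives the claim. ∎

The exponent $\nu$ is always a rational number in $[\frac12,1)$, fixed by the stationary points that the neighboring orbits approach. For a stationary point of the form $p^2-q^m$ with $m\ge3$, rescaling the time integral $\int dq/\sqrt{\epsilon+q^m}$ gives $\beta=\frac12-\frac1m$, and hence

$$\nu=\frac34-\frac1{2m}. \tag{11}$$

A nondegenerate saddle is the marginal case $\beta=0$, $k=1$. A stationary point that the orbit does not approach changes $S_W$ by at most a bounded amount, even if it lies at the energy of the quench.

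### C. The anharmonic LMG model

The Hamiltonian of Ref. [6] is

$$H=\frac{2\gamma}N(J^2-J_x^2)+(1-\gamma)\Big(J_z+\frac N2\Big)-\frac\alpha N\Big(J_z+\frac N2\Big)\Big(J_z+\frac N2+1\Big).$$

We take $G$ to be generated by parity. With $\mathbf s=2\mathbf J/N$ and $v=1-s_z$, the classical energy is, up to a constant,

$$h_\gamma=-\frac\gamma2s_x^2-\frac\alpha4(v-v_\gamma)^2,\qquad v_\gamma=\frac{2\alpha+\gamma-1}\alpha,\qquad\{s_z,s_x\}=2s_y.$$

We use the second protocol of Ref. [6]. The initial state is the highest even state at $\gamma_{\rm i}$. The critical quench given there simplifies to $\gamma_{\rm f}=(\gamma_{\rm i}+1-2\alpha)/2$.

**Theorem 3.** Let $\frac59<\alpha<\frac23$ and $\frac13\le\gamma_{\rm i}<1$. At the critical quench,

$$S_W=\begin{cases}\frac12\ln N+O(1),&\gamma_{\rm i}<6\alpha-3,\\[2pt] \frac58\ln N+C_\alpha+o(1),&\gamma_{\rm i}=6\alpha-3,\\[2pt] \frac12\ln N+\ln\ln N+O(1),&\gamma_{\rm i}>6\alpha-3.\end{cases} \tag{12}$$

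With $\gamma_E$ denoting Euler's constant,

$$C_\alpha=\ln c_-+\tfrac38\ln(2\Sigma)+\tfrac12\ln\tfrac e{2\pi}+\tfrac18\gamma_E,$$

$$c_-=\frac{\Gamma(1/4)^2}{4\sqrt{\pi(2\alpha-1)}\,(2-3\alpha)^{1/4}},\qquad\Sigma=\frac{4\sqrt3\,(2\alpha-1)^3\sqrt{2-3\alpha}}{\alpha^{3/2}}.$$

If $\gamma_{\rm f}=2\alpha-1$ is held fixed and $\gamma_{\rm i}$ varies near $6\alpha-3$, the maximum of $S_W$ lies at

$$\gamma_{\rm i}=6\alpha-3-\frac{\alpha\,[\eta_*+o(1)]}{2\alpha-1}\sqrt{\frac\Sigma N},\qquad\int_0^{\eta_*}e^{t^2/2}dt=\sqrt{\frac2\pi}\ln2. \tag{13}$$

*Proof.* The initial maxima are nondegenerate and lie at $s_x=0$, $v=v_1:=v_{\gamma_{\rm i}}\in(0,2)$. In the harmonic approximation, $N\,\mathrm{Var}(s_z)=|s_y|\sqrt{2\gamma_{\rm i}/\alpha}$. Since $\partial_\gamma h_\gamma=-(s_x^2+s_z)/2$,

$$\Sigma=\tfrac14(\gamma_{\rm f}-\gamma_{\rm i})^2\sqrt{v_1(2-v_1)}\,\sqrt{2\gamma_{\rm i}/\alpha}.$$

Let $\epsilon$ be the final energy measured from the pole $v=0$. Put

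$$A=\frac{\gamma_{\rm f}}2,\qquad B=\frac{\alpha-2\gamma_{\rm f}}4,\qquad\tau=\frac{6\alpha-3-\gamma_{\rm i}}4.$$

On the level $\epsilon$,

$$As_y^2=\epsilon+Bv^2-\tau v,\qquad As_x^2=\tfrac\alpha4v(v_1-v)-\epsilon,\qquad\dot v^2=16A^2s_x^2s_y^2.$$

The initial points have $\epsilon=0$, and $Bv_1-\tau=A(2-v_1)>0$. Modulo parity, each $v$ corresponds to two points of the level, so $\mathcal V=2\int dv/|\dot v|$. At $\epsilon=0$,

$$\dot v^2=4\alpha v^2(v_1-v)(Bv-\tau).$$

If $\tau>0$, the orbit turns at the simple zero $v=\tau/B$ and is periodic. If $\tau<0$, it reaches the pole, which is a nondegenerate saddle, and $\mathcal V\asymp|\ln|\epsilon||$ on both sides. Equation (8) gives the first and third lines of Eq. (12).

If $\tau=0$, then $\gamma_{\rm f}=2\alpha-1$ and $B=(2-3\alpha)/4>0$. For small $\epsilon>0$ the level consists of two ovals exchanged by parity. For small $\epsilon<0$ it is a single oval. Thus $\mathcal N=1$. Substituting $v=\sqrt{|\epsilon|/B}\,w$ gives

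$$\mathcal V\sim\frac{|\epsilon|^{-1/4}}{2\sqrt{2A}\,B^{1/4}}\,I_\pm,$$

$$I_+=\int_0^\infty\frac{dw}{\sqrt{w(w^2+1)}}=\frac{\Gamma(1/4)^2}{2\sqrt\pi},\qquad I_-=\int_1^\infty\frac{dw}{\sqrt{w(w^2-1)}}=\frac{I_+}{\sqrt2}.$$

Hence $\beta=\frac14$, $k=0$ and $c_+=\sqrt2\,c_-$. Equation (9) and $\langle\ln|Z|\rangle=-(\gamma_E+\ln2)/2$ give $C_\alpha$. At fixed $\gamma_{\rm f}$, the energy of the initial point has derivative $d\epsilon/d\gamma_{\rm i}=-(2\alpha-1)/\alpha$ at the crossing. Equation (10) then gives Eq. (13). ∎

For example, at $\alpha=0.6$ the quench from $\gamma=0.6$ to $\gamma=0.2$ has $\nu=5/8$. The fits of Ref. [6] were made at $\alpha=0.4$ and $0.5$, where this regime does not occur. Equation (12) shows that in general the scaling depends on $\gamma_{\rm i}$, contrary to what was expected there.

### D. An ESQPT with a jump in the first derivative of the level density

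Consider a ferromagnetic spin-1 condensate, for which $f=2$:

$$H_{\rm f}=-\frac{\mathbf J^2}{2N}+Q(\hat n_++\hat n_-)+Q_1J_z,\qquad0<Q<2.$$

Take $\hat F_1=Q(\hat n_++\hat n_-)/N-(J_x^2+J_y^2)/2N^2$, $\hat F_2=J_z/N$, and trivial $G$. For all $Q_1$ outside a countable set, $H_{\rm f}$ separates the joint eigenvalues for every $N$. We fix such a $Q_1$.

Let $n$ and $m$ be the sum and difference of the fractional populations of the $\pm$ modes, and let $\vartheta=\vartheta_++\vartheta_--2\vartheta_0$ be the relative phase. Then

$$F_1=n(n+Q-1)-(1-n)\sqrt{n^2-m^2}\cos\vartheta,\qquad F_2=m,$$

and $h=F_1-F_2^2/2+Q_1F_2$. Put $\omega^2=Q(2-Q)$.

At the polar point $n=0$, the quadratic part of $a_1F_1+a_2F_2$ is a Hermitian form in $(\zeta_+,\bar\zeta_-)$ with determinant $-(\omega^2a_1^2+a_2^2)$. This point is therefore a nondegenerate stationary point of $h$ of index 2. It produces a jump in the first derivative of the level density at $h=0$ [3]. The fibre $F^{-1}(0)$ is a pinched torus, of the kind linked to ESQPTs in Ref. [20].

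**Theorem 4.** If $z$ lies on the pinched torus and is not the polar point, then

$$S_W=\ln N+\ln\ln N+\ln\frac{e\sqrt{\det\Sigma}}{2\omega}+o(1). \tag{14}$$

If $F(z)$ is a regular value, in particular if it is small and nonzero, then

$$S_W=\ln N+\ln\frac{e\sqrt{\det\Sigma}\,\mathcal V(F(z))}{2\pi}+o(1). \tag{15}$$

The constant in Eq. (15) is smooth across the critical energy $h(z)=0$.

*Proof.* On $F^{-1}(0)$ with $n>0$ we have $(1-n)(1+\cos\vartheta)=Q$ and $\partial_nF_1=n(1+\cos\vartheta)\ne0$. So the polar point is the only singular point of this fibre. Near it, the determinant above gives $\sigma^2\ge c|\zeta|^2\ge c'|F|$. By Lemma 1(i), (H) holds.

Integrating $\delta(F-E)$ over the two angles gives

$$\mathcal V(E)=2\pi\int\frac{dn}{\sqrt{P(n)}},\qquad P=(1-n)^2(n^2-E_2^2)-[n(n+Q-1)-E_1]^2.$$

The integral runs over the part of $[|E_2|,1]$ where $P>0$. The polynomial $P$ is cubic and is nonpositive at both endpoints, so this part is a single interval. The regular fibres are therefore connected, and $\mathcal N=1$.

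At $E=0$ we have $P=n^2(\omega^2-2Qn)$. For small $E$ the double root splits into

$$n=\omega^{-2}\Big[(1-Q)E_1\pm\sqrt{E_1^2+\omega^2E_2^2}\Big]+O(|E|^2).$$

Hence $\mathcal V=(2\pi/\omega)\ln(1/|E|)+O(1)$. Theorem 1 gives both formulas. ∎

The witness thus survives for this weaker ESQPT, but it requires two conditions, $h(z)=0$ and $m(z)=0$. As an example, take $Q=1$ and start from the ground state of $-J_x$. Then $F(z)=0$ and $\Sigma=\mathrm{diag}(\frac14,\frac12)$, so

$$S_W=\ln N+\ln\ln N+1-\tfrac52\ln2+o(1).$$

### E. Proof of Theorem 1

We write $X\lesssim Y$ for $X\le N^{o(1)}Y$. A quantity is *negligible* if it is smaller than every power of $1/N$. Fix $0<\kappa<(1-\theta)/2$ and set

$$r=N^{-1/2}\ln^2N,\qquad g=N^{\kappa-1/2},\qquad\rho=(\ln N)^{-f-2},\qquad\epsilon_N=e^{-(\ln N)^{3/2}}.$$

The symbol $\delta_N$ stands for any quantity with $|\delta_N|\lesssim N^{-\kappa}$.

We call $E=F(z)+N^{-1/2}\xi$ *good* if $|\xi|\le(\ln N)^{1/4}$ and $\mathrm{dist}(E,\Delta)\ge\rho N^{-1/2}$. By (H), for good $E$ we have $\sigma\ge g$ on the set $\{|F-E|\le N^{-3/4}\}$.

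In Steps 1–4, $E$ is good and $u$ is a unit vector spanned by joint eigenvectors whose eigenvalues lie within $D\epsilon_N$ of $E$. Its Husimi measure is $D|\langle x|u\rangle|^2dx$, where $dx$ is the normalized volume of $M$.

**Step 1: localization.** We claim that

$$|\langle x|u\rangle|\le2^{-\ln^2N}\quad\text{if}\quad\mathrm{dist}(x,F^{-1}(E))>2r. \tag{16}$$

Let $e\in\mathbb R^f$ be a unit vector, and let $j=\lceil\ln^2N\rceil$. Use Eq. (2) at $x$. Applying $e\cdot(\hat F-F(x))$ to the vacuum $j$ times never produces $\hat n>dj$. So for large $N$,

$$\big\|[e\cdot(\hat F-F(x))]^j|x\rangle\big\|\le(b_e/4)^j,\qquad b_e=r|e\cdot dF(x)|+r^2.$$

If $|e\cdot(E-F(x))|>b_e$ for some $e$, Chebyshev's inequality gives the bound in Eq. (16).

Otherwise, we use that $b_e$ is the support function of the convex set $dF(x)B_r+B_{r^2}$, where $B_r$ denotes a ball of radius $r$. The vector $E-F(x)$ then lies in this set. Hence some $y$ within distance $r$ of $x$ has $|F(y)-E|\le Cr^2$. Lift the segment from $F(y)$ to $E$ by the vector of least norm. This path reaches $F^{-1}(E)$ after a distance at most $Cr^2/g\le r$, which proves the claim.

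**Step 2: geometry of the tori.** Let $\Lambda=\mathbb R^f/\Gamma$ be any component of $F^{-1}(E)$, and put $L_x=(dF\,dF^T)^{1/2}$ at $x$. The metric on $\Lambda$ in the flow times $t$ is $|L\,dt|^2$. We embed $M$ isometrically in the Hermitian matrices by $x\mapsto xx^\dagger$.

Magnify a ball around $x\in\Lambda$ by $1/g$. In the magnified coordinates, the map $g^{-1}L_x^{-1}(F-E)$ has bounded derivatives of all orders, and its differential at $x$ has orthonormal rows. The implicit function theorem therefore applies uniformly, with three consequences:

- Distinct components of the fibre are at least $cg$ apart.
- The nearest-point projection $\pi$ onto $\Lambda$ is smooth in a tube of radius $cg$.
- The time coordinate $t$ of $\pi(\cdot)$ satisfies, with $L$ frozen at the foot point,

$$|\nabla^k(Lt)|\le C_kg^{1-k}. \tag{17}$$

The tube has bounded volume, and nonzero vectors of $\Gamma$ have length at least $cg$. So the volume $|\Lambda|$ and the diameter of $\mathbb R^f/\Gamma$ are at most $N^C$.

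Let $X_i$ be the Hamiltonian vector field of $F_i$. Within distance $4r$ of $\Lambda$,

$$X_it=e_i+\varepsilon_i,\qquad|L\varepsilon_i|\le Cr. \tag{18}$$

To see this, write $d\pi=(1-S)^{-1}\Pi$. Here $\Pi$ is the orthogonal projection onto $T\Lambda$, and $S=O(r/g)$ is the shape operator along $x-\pi(x)$. The field $X_i$ is tangent to $\Lambda$ and has bounded derivative, so $SX_i=O(r)$. Also $X_i(x)=X_i(\pi x)+O(r)$. Hence $d\pi(X_i(x))=X_i(\pi x)+O(r)$, which is Eq. (18).

Finally, the flows preserve each $X_i$ and have bounded generators. Writing $L_t$ for $L$ at time $t$, this gives

$$|L_te|\ge e^{-C|t|}|L_0e|\quad\text{for all }e\in\mathbb R^f. \tag{19}$$

**Step 3: equidistribution.** Let $w$ be the Husimi mass within distance $3r$ of $\Lambda$. Project this mass onto $\Lambda$ and lift it to a $\Gamma$-periodic measure $\mathfrak m$ on $\mathbb R^f$.

Take a point $y$ with $\mathrm{dist}(y,\Lambda)\lesssim N^{-1/2}$. Put the origin of time at $\pi(y)$, and let $L=L_y$. Then $|Le|=(1+\delta_N)|L_0e|$ for all $e$. For $r\le\ell\le g$, let $K_s(t)$ be the centered Gaussian density with covariance $C_s=\ell^2L^{-2}+s\,\mathbb 1$, and let $I(s)=\int K_s\,d\mathfrak m$. We claim that

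$$I(0)=(1+\delta_N)\,w/|\Lambda|+\text{negligible}. \tag{20}$$

Define $T(a)=D\int a(x)|x\rangle\langle x|\,dx$. By covariance, the commutator of a generator with $T(a)$ is exactly $T$ of a Poisson bracket, divided by $iN$. Differentiating $x^{\otimes N}$ and integrating by parts shows how a generator multiplies $T(a)$ from either side. It multiplies $a$ by the classical symbol and adds $1/N$ times a first-order differential operator applied to $a$. The Leibniz rule then gives

$$iN[\hat F_i,T(a)]=T(X_ia+a'),\qquad|a'|\le C\sum_{k=1}^dN^{-\max(1,k-1)}|\nabla^ka|. \tag{21}$$

Let $\chi$ be a smooth cutoff, equal to $1$ within $3r$ of $\Lambda$ and to $0$ beyond $4r$. Take $a$ to be $\chi$ times the $\Gamma$-periodization of $\partial_iK_s(t)$, with $s\le N^C$. The expectation of Eq. (21) in $u$ is negligible. By Eq. (16), so are all terms containing derivatives of $\chi$. Equations (17) and (18), together with $1/(Ng)\le r$ and $N^{1-j}\le r^j$ for $j\ge2$, give

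$$\Big|\int\partial_i^2K_s\,d\mathfrak m\Big|\le C\sum_{j=1}^d\int\big|(rL_t^{-1}\partial)^j\partial_iK_s\big|\,d\mathfrak m+\text{negligible}. \tag{22}$$

The matrix $L_t$ is not differentiated here.

Balls of radius $cg$ have $\mathfrak m$-mass at most $1$, so the region $|C_s^{-1/2}t|>(\ln N)^{3/4}$ contributes negligibly. On the remaining region,

$$\|C_s^{-1/2}L_t^{-1}\|\lesssim1/\ell_s,\qquad\ell_s=\max(\ell,g\sqrt s).$$

For $s\ge1$ this follows from $L_t\ge g$. For $s\le1$ it follows from Eq. (19), because then $e^{C|t|}=N^{o(1)}$. The $j$th integrand in Eq. (22) is therefore $\lesssim s^{-1/2}(r/\ell_s)^jK_s$. Since $\partial_sK_s=\frac12\sum_i\partial_i^2K_s$,

$$|I'(s)|\lesssim\frac r{\sqrt s\,\ell_s}\,I(s)+\text{negligible}.$$

The integral of $r/(\sqrt s\,\ell_s)$ over $0\le s\le N^C$ is $O((r/g)\ln N)=\delta_N$. For a sufficiently large $C$, Poisson summation gives $I(N^C)=w/|\Lambda|$ up to a negligible term. Gronwall's inequality now proves Eq. (20).

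**Step 4: overlaps.** We work in the Fock space at $y$. The $F_i$ Poisson commute, so a unitary rotation of the oscillators brings the linear term of Eq. (2) to $N^{-1/2}L\hat p$. Put

$$p_0=\sqrt N\,L^{-1}(E-F(y)),\qquad\mathcal A=\frac{w}{N^{f/2}|\Lambda|\det L}.$$

Taylor's formula gives $|p_0|\lesssim1$. Call $\varphi$ *admissible* if $\|(\hat n+1)^k\varphi\|\lesssim1$ for every $k$, and write $\tilde\varphi(p)$ for its momentum wave function. We claim that there is a number $c_u$ such that, for admissible $\varphi$ and up to negligible terms,

$$\langle u|\varphi\rangle=c_u\tilde\varphi(p_0)+\delta_N\mathcal A^{1/2},\qquad|c_u|^2=(2\pi)^f(1+\delta_N)\mathcal A. \tag{23}$$

We omit negligible terms in the rest of this step.

First fix $0<\delta<\kappa$ and apply Eq. (20) with $\ell=N^{\delta-1/2}$. It shows that the ball of radius $C\ell$ around $y$ has Husimi mass $O(N^{f\delta}\mathcal A)$. The operator $T(1_{\rm ball})$ is a function of $\hat n$. In a number state, $|\zeta|^2$ has Husimi mean $(n+f)/(N+f+1)$. By Markov's inequality, $T(1_{\rm ball})\ge\frac12$ on $\hat n\le N^{2\delta}$. An admissible vector is negligible outside that subspace, and $\delta$ is arbitrary. Hence

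$$|\langle u|\varphi\rangle|\lesssim\mathcal A^{1/2}. \tag{24}$$

Next, $\hat p-p_0=\sqrt N\,L^{-1}(\hat F-E-R)$, and $NR\varphi$ is admissible. Since $\|L^{-1}\|\le2/g$, Eq. (24) gives

$$\langle u|(\hat p_j-p_{0j})\varphi\rangle=\delta_N\mathcal A^{1/2}.$$

By Taylor's formula near $p_0$, and division by $|p-p_0|^2$ away from it, we can write

$$\tilde\varphi(p)=\tilde\varphi(p_0)\,e^{-|p-p_0|^2/2}+\sum_j(p_j-p_{0j})\,\tilde\varphi_j(p)$$

with admissible $\varphi_j$. This proves the first part of Eq. (23), with $c_u$ the overlap of $u$ with the Gaussian $e^{-|p-p_0|^2/2}$.

To find $|c_u|$, apply that part to coherent states with $(q',p')=\sqrt N(q,p)$ of size $N^{o(1)}$. These states are admissible. Comparing multinomial with Poisson amplitudes, they differ from Glauber states by $N^{-1+o(1)}$ in each of the norms above. The Husimi measure near $y$ is therefore

$$(2\pi)^{-f}\big[\,|c_u|^2\pi^{-f/2}e^{-|p'-p_0|^2}+\delta_N\mathcal A\,\big]\,dq'dp'.$$

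In this region, up to errors $\delta_N$, the torus is the plane $p'=p_0$ and $q'=\sqrt N\,Lt$. Taking $\ell=r$ and integrating gives

$$I(0)=N^{f/2}\det L\,\big[(2\pi)^{-f}|c_u|^2+\delta_N\mathcal A\big].$$

Comparison with Eq. (20) completes the proof of Eq. (23).

**Step 5: the probabilities.** By Sec. II we may replace $\Psi$ by the normalized sum in Eq. (3), and work in the $G$-invariant subspace. Link two joint eigenvalues if they are within $\epsilon_N$ of each other, and call the connected classes *clusters*. Choose an eigenvalue $E$ in each cluster. Consider a cluster for which $E$ is good, and let $P$ be its projector.

*The rank of $P$ is at most $\mathcal N$.* Otherwise, some unit vector $u$ in its range is orthogonal to one coherent state on each inequivalent torus of $F^{-1}(E)$. Apply Eq. (23) at those points, with $\varphi$ the vacuum and $p_0=0$. It forces every mass $w$ to be negligible. This contradicts Eq. (16), since the total mass is $1$.

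Now suppose that $p=\|P\Psi\|^2\ge N^{-f-1}$, and take $u=P\Psi/\sqrt p$. Let $\chi$ be the cutoff around the union $G\Lambda_E$. By Eqs. (21) and (16),

$$\|[\hat F_i,T(\chi)]P\|\le N^C2^{-\ln^2N}.$$

Dividing matrix elements by the gap $\epsilon_N$ shows that $(1-P)T(\chi)P$ is negligible. So is $T(1-\chi)\Psi$, because $\psi$ is concentrated within $r$ of $z$, and $z$ is within $r$ of $\Lambda_E$. Hence

$$p\,\langle u|T(1-\chi)|u\rangle=\langle P\Psi|T(1-\chi)\Psi\rangle+\langle P\Psi|T(\chi)(1-P)\Psi\rangle$$

is negligible. By symmetry, $\Lambda_E$ then carries mass $w=1/n_E$, up to a negligible term.

Up to the same accuracy, $p=|G|\,|\langle u|\psi\rangle|^2$. We apply Eq. (23) at $y=z$. There $|\tilde\psi(p_0)|^2/\det L=\phi(\xi)$, the centered Gaussian density of covariance $\Sigma$. Since $\phi(\xi)\ge N^{-o(1)}$ for good $E$, we obtain

$$p=\frac{(2\pi)^f\,\phi(\xi)}{N^{f/2}\,\mathcal V(E)}\,(1+\delta_N). \tag{25}$$

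**Step 6: summation.** Let $\hat\xi=\sqrt N(\hat F-F(z))$. Equation (2) and Duhamel's formula give

$$\|e^{ik\cdot\hat\xi}\psi-e^{ik\cdot L\hat p}\psi\|\le CN^{-1/2}(1+|k|)^3.$$

The other packets $U\psi$ are concentrated on $\hat n\ge cN$, so their cross terms obey the same bound. The characteristic function of $\hat\xi$ in $\Psi$ therefore equals that of $\phi$ up to this error.

Let $\Theta$ be supported in $|\xi|\le(\ln N)^{1/4}$, with Lipschitz constant $N^{o(1)}$. Mollify it at the scale of a small power of $1/N$ and use Fourier inversion. This gives, for some $c>0$,

$$\sum_{\rm clusters}p\,\Theta(\xi)=\int\Theta\,\phi\,d\xi+O(N^{-c}). \tag{26}$$

By the semialgebraic Sard theorem, $\Delta$ lies in an algebraic hypersurface. For a hypersurface of fixed degree, the $\rho'$-neighborhood meets a ball of radius $R'\ge\rho'$ in volume at most $C\rho'R'^{\,f-1}$ [21]. So there is a cutoff $0\le\chi_0\le1$, supported on good $\xi$ and with Lipschitz constant $O(1/\rho)$, such that $\int(1-\chi_0)\phi=O(\ln^{-3}N)$.

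By Eq. (26) and Sec. II, the part of the cluster entropy weighted by $1-\chi_0$ is $o(1)$. So is the part from clusters with $p<N^{-f-1}$. On the rest, Eq. (25) gives $-\ln p=\Theta_0(\xi)+o(1)$, where

$$\Theta_0=\tfrac f2\ln N-f\ln2\pi+\ln\mathcal V-\ln\phi.$$

By the second inequality in (H), $\chi_0\Theta_0$ has Lipschitz constant $N^{o(1)}$. Equation (26) shows that the cluster entropy is $\int\chi_0\Theta_0\phi+o(1)$.

It remains to remove $\chi_0$. The volume estimates of Step 2, with $g$ replaced by $c\,\mathrm{dist}(E,\Delta)^\theta$, give $|\ln\mathcal V|\le C(1+|\ln\mathrm{dist}(E,\Delta)|)$. With the neighborhood bound above, this implies $\langle\Theta_0^2\rangle=O(\ln^2N)$. By the Cauchy-Schwarz inequality, removing $\chi_0$ costs $O(\ln^{-1/2}N)$. The cluster entropy is therefore $\mathcal S_N+o(1)$.

Finally, resolving the clusters into eigenvalues cannot lower the entropy. It raises the entropy by at most $\ln\mathcal N$ on the good clusters, and by $O(\ln^{-3}N)\ln D=o(1)$ on the others. This proves Eq. (7). All constants used are uniform over compact families of packets. ∎

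## V. Conclusion

We have shown that the entropy of the work distribution in an integrable collective model is determined by the classical tori near the initial state, including those at distance of order $N^{-1/2}$ from a singular value of $F$.

For one degree of freedom, this turns the entropy into a classifier of ESQPTs. Its coefficients of $\ln N$ and $\ln\ln N$ measure how the classical period diverges. The anharmonic LMG model alone displays three different laws, one of them with $\nu=5/8$ and $\mu=1/2$. For two degrees of freedom, the spin-1 condensate shows that the entropy responds to the singular torus, and that the critical energy alone is not enough.

Several cases lie outside our results: nonintegrable systems, initial packets centered on a singular point of $F$, and weak quenches from eigenstates in the bulk of the spectrum. We have located the peak at fixed final Hamiltonian and for $\beta>0$. At a nondegenerate saddle, its position depends on terms smaller than the error in Theorem 1.
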